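\documentclass[12pt]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\gra}{\mathfrak{a}}
\newcommand{\grc}{\mathfrak{c}}
\newcommand{\grd}{\mathfrak{d}}
\newcommand{\gri}{\mathfrak{i}}
\newcommand{\grn}{\mathfrak{n}}

\begin{document}

\title[Powers of the lower central series]{Powers of the lower central series and ideals of group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chapman and Efrat showed that in a free group, under a binomial condition on the exponents, a product of powers of the lower central series is cut out by the corresponding ideal of the integral group algebra.
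We compute the subgroup cut out by such an ideal for arbitrary exponents and an arbitrary commutative coefficient ring, in every group with torsion-free lower central quotients.
Over the integers we also allow torsion, apart from $p$-torsion in an explicit range of quotients, and we show that this range is sharp.
For the lower $p$-central filtration, the description holds in all groups at the levels $n\leq p+1$, and for $p\geq11$ it fails in a finite $p$-group at level $p+8$.
\end{abstract}

\maketitle

\section{Introduction}
Let $G^{(i,0)}$, $i=1,2,\ldots$, be the lower central series of a group $G$, and put $\gr_i(G)=G^{(i,0)}/G^{(i+1,0)}$.
Let $R$ be a commutative unital ring and $\grc_R$ the augmentation ideal of $R[G]$.
A family of non-negative integers $e(n,i)$, $1\leq i\leq n$, is a \textsl{multiplicatively descending map} if $e(n,n)=1$ and $e(n,i+1)$ divides $e(n,i)$.
We put $e(n,i)=1$ for $i>n$.
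The map is \textsl{binomial} if $e(n,il)$ divides $\binom{e(n,i)}l$ for all $i,l\geq1$.
For the ideal $\grc_R^{(e,n)}=\sum_{i=1}^ne(n,i)\grc_R^i$, Chapman and Efrat \cite[Th.\ 4.3]{CE} proved that
\begin{equation}
\label{CE}
G\cap(1+\grc_R^{(e,n)})=\prod_{i=1}^n(G^{(i,0)})^{e(n,i)}
\end{equation}
under three hypotheses: $e$ is binomial, $R=\Z$, and $G$ is free.

For $R=\Z$, three particular maps have a long history.

\smallskip

(I) \ \textsl{The trivial map}, $e(n,i)=0$ for $i<n$.
Here the left side of (\ref{CE}) is the dimension subgroup $D_n(G)$.
Equality holds for free groups, by Magnus and Witt, and whenever all $\gr_i(G)$ are torsion-free, by Jennings \cite{Jen55} and Hall \cite[\S7]{Hall}.
Rips \cite{Rips} found a finite $2$-group for which it fails at $n=4$.
Sjogren \cite{Sjogren} bounded the exponent of $D_n(G)/G^{(n,0)}$ by a product of primes $p\leq n-2$, and Bartholdi and Mikhailov \cite{BM} showed that every prime occurs for some $n$.
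Tursunbaev \cite[Th.\ 1.2]{Tur} recently proved that the optimal bound is $\mathrm{lcm}(1,\ldots,n-2)$.

\smallskip

(II) \ \textsl{The constant map}, $e(n,i)=p^t$ for $i<n$, with $p$ prime.
It gives the dimension subgroups over $\Z/p^t\Z$, and is not binomial for $n>p$.
Lazard \cite{Laz} computed these subgroups for free groups.
His formula holds in all groups if $t=1$ (\cite{Jen41}, \cite{Laz}) or $n\leq p$, but not in general (Moran \cite{Moran}).

\smallskip

(III) \ \textsl{The map $e(n,i)=p^{n-i}$}.
The right side of (\ref{CE}) is the $n$th term of the lower $p$-central filtration.
For free groups the equality goes back to Skopin \cite{Skopin} and Koch \cite{Koch}.

\medskip

We remove the first two hypotheses of Chapman and Efrat, and replace the third by a sharp condition on torsion.

In \S\ref{hull} we attach to $e$ an explicit binomial map $\hat e$, its \textsl{binomial hull}.
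Let $e_R(n,i)$ be the characteristic of $R/e(n,i)R$.
Theorem \ref{torsion-free} shows that for \textsl{every} $e$ and \textsl{every} $R$,
\begin{equation}
\label{formula}
G\cap(1+\grc_R^{(e,n)})=\prod_{i=1}^n(G^{(i,0)})^{\widehat{e_R}(n,i)},
\end{equation}
provided that $\gr_i(G)$ is torsion-free for $i<n$.
We also show that the binomial hypothesis is necessary for (\ref{CE}) over $\Z$ (Corollary \ref{free}).

Our main result, Theorem \ref{main}, concerns $R=\Z$ and allows torsion.
For a prime $p$, call the pair $(p,i)$ \textsl{critical} if
\begin{equation}
\label{critical}
p\mid e(n,pi+1)\qquad\text{or}\qquad 0<v_p(e(n,i))=v_p(e(n,pi))<\infty,
\end{equation}
where $v_p$ is the $p$-adic valuation.
The second alternative never occurs for binomial maps.
We prove that \textsl{(\ref{formula}) holds for $R=\Z$ as soon as $\gr_i(G)$ has no $p$-torsion for each critical pair $(p,i)$}.
In particular, $p$-torsion is harmless in all degrees $i\geq n/p$.
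The theorem contains (\ref{CE}), the Jennings--Hall equality, and the positive part of Moran's theorem.
In case (I) it gives $D_n(G)=G^{(n,0)}$ whenever $\gr_i(G)$ has no $p$-torsion for $pi\leq n-2$.

In \S\S\ref{tensors}--\ref{counterexamples} we show that this range is optimal: each pair $(p,i)$ is already needed at level $n=pi+2$ (Corollary \ref{sharp}).
The examples require only that $e$ be divisible by powers of $p$ with absolutely bounded exponents, so they also apply to (III).
Consider more generally $e(n,i)=a^{n-i}$, where $a\geq2$ has least prime factor $p$.
Then (\ref{CE}) holds over $\Z$ in all groups for $n\leq p+1$.
It fails in some finite $p$-group at $n=p+2$ if $p$ is odd and $p^5\mid a$, at $n=p+8$ if $p\geq11$, and in all cases for every large $n$ (Corollary \ref{central}).
It also fails for the $q$-Zassenhaus filtration of \cite[\S8]{CE} when $p^4\mid q$.
We do not determine the exact first level of failure for $a=p$, and we leave open the $q$-Zassenhaus filtrations with $q=p^2,p^3$.

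The proof of Theorem \ref{torsion-free} is a variant of the basis method of Jennings and Hall, and its case of free groups is close to Lazard's computations.
The counterexamples start from a two-variable form of Cohn's counterexample to the Poincar\'e--Birkhoff--Witt theorem \cite{Cohn}; a link of this kind is pointed out in \cite{BM}.
A $p$-linear form, auxiliary generators of different orders, and a passage from $N$-series to lower central series are also used in \cite[\S\S5--6]{Tur}.
The new feature here is the absolute bound on the exponents.

\section{The binomial hull}
\label{hull}
From now on $n$ is fixed, and we write $e(i)=e(n,i)$.
The terms ``multiplicatively descending'' and ``binomial'' refer to this single sequence.

\begin{defin}
If $e(i)=0$, let $\hat e(i)=0$.
Otherwise, let $\hat e(i)$ be the positive integer such that for every prime $p$,
\[
v_p(\hat e(i))=\max\bigl\{v_p(e(ip^r))+r\ \bigm|\ r\geq0,\ p\text{ divides }e(ip^r)\bigr\},
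\]
with $\max\emptyset=0$.
\end{defin}

The map $\hat e$ is multiplicatively descending and is a multiple of $e$.

\begin{lem}
\label{binomials}
Let $k=\Z$ or $\Z_p$, and $t\in k$.
Then $\binom tl\in e(il)k$ for all $l\geq1$ if and only if $t\in\hat e(i)k$.
\end{lem}
\begin{proof}
This is clear if $t=0$ or $e(i)=0$.
Otherwise we may assume that $k=\Z_p$, and we put $s=v_p(t)$.

Suppose that $s\geq v_p(\hat e(i))$.
Take $l$ with $p\mid e(il)$, and let $r=v_p(l)$.
As $e(il)$ divides $e(ip^r)$, we have $v_p\binom tl\geq s-r\geq v_p(e(ip^r))\geq v_p(e(il))$.

Conversely, for $0\leq r\leq s$ the identity $\binom t{p^r}=\frac t{p^r}\prod_{0<j<p^r}\frac{t-j}j$ gives $v_p\binom t{p^r}=s-r$.
So the divisibility conditions imply that $s\geq v_p(e(ip^r))+r$ for these $r$.
In particular $p\nmid e(ip^s)$, so no larger $r$ contributes to the maximum.
\end{proof}

\begin{cor}
\label{criterion}
The following are equivalent:
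\begin{enumerate}
\item[(a)] $e$ is binomial;
\item[(b)] $\hat e=e$;
\item[(c)] $e(i)\in p\,e(pi)\Z$ for every $i$ and every prime $p$ dividing $e(pi)$.
\end{enumerate}
In general, $\hat e$ is binomial and divides every binomial multiple of $e$.
\end{cor}
\begin{proof}
Lemma \ref{binomials} gives (a)$\Leftrightarrow$(b).
The term $r=1$ in the definition gives (b)$\Rightarrow$(c), and iterating (c) gives (b).
By its definition, $\hat e$ satisfies (c), and $e\mid e'$ implies $\hat e\mid\hat e'$.
\end{proof}

\section{$N$-series}
An \textsl{$N$-series} of $G$ is a chain of subgroups $G=G_1\supseteq G_2\supseteq\cdots$ with $[G_i,G_j]\subseteq G_{i+j}$.
Subgroups and quotients carry the induced series.
We write
\[
G_e=\prod_{i=1}^nG_i^{e(i)}.
\]
For $j\geq1$ let $\Delta_j(G)$ be the ideal of $\Z[G]$ spanned by the products $(g_1-1)\cdots(g_m-1)$ with $g_r\in G_{i_r}$ and $\sum i_r\geq j$.
Put $\Delta_0(G)=\Z[G]$.
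For the lower central series, $\Delta_j(G)=\grc_\Z^j$.

Let $\gra_1\subseteq\gra_2\subseteq\cdots$ be ideals of $R$ with $\gra_n=R$.
Let $f(i)$ be the characteristic of $R/\gra_i$, so $f$ is multiplicatively descending.
We consider the ideal
\[
J(G)=\sum_{j=1}^n\gra_j\Delta_j(G)\subseteq R[G].
\]
For $g\in G_i$, Lemma \ref{binomials} gives $g^{\hat f(i)}-1=\sum_{l\geq1}\binom{\hat f(i)}l(g-1)^l\in J(G)$.
Hence, for every $N$-series,
\begin{equation}
\label{easy}
G_{\hat f}\subseteq G\cap(1+J(G)).
\end{equation}
The next lemma allows us to prove the opposite inclusion one generator at a time.

\begin{lem}
\label{peel}
Let $k=\Z$ or $\Z_p$, and let $R$ be a $k$-algebra.
Suppose that $G=G_i$.
Let $t\colon G\to k$ be a homomorphism which is trivial on $G_{i+1}$ and maps a subgroup $C$ isomorphically onto $k$.
Put $H=\Ker(t)$.
If $g=ch\in1+J(G)$, with $c\in C$ and $h\in H$, then:
\begin{enumerate}
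\item[(a)] the image of $\binom{t(g)}l$ in $R$ lies in $\gra_{il}$ for every $l\geq1$;
\item[(b)] $h\in1+J(H)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) \ The homomorphism $R[G]\to R[[T]]$, $x\mapsto(1+T)^{t(x)}$, kills $G_{i+1}-1$, so it maps $\Delta_j(G)$ into $T^{\lceil j/i\rceil}R[[T]]$.
Therefore the coefficient of $T^l$ in the image of an element of $J(G)$ lies in $\gra_{il}$.

(b) \ Let $A_j=\sum_{r+s=j}\Delta_r(C)\Delta_s(H)$.
For $x\in C$ and $y\in H_s$ we have $y^x-y=y([y,x]-1)\in\Delta_{s+i}(H)$.
Hence $\xi^x-\xi\in\Delta_{s+i}(H)$ for all $\xi\in\Delta_s(H)$ and $s\geq0$.
The identity
\[
\xi(x-1)=(x-1)\xi+x(\xi^x-\xi)
\]
now gives $A_j(x-1)\subseteq A_{j+i}$.
Every element of $G_s$ is $xy$ with $x\in C$ and $y\in H_s$, where $x=1$ if $s>i$.
Since $xy-1=(x-1)y+(y-1)$, we get $A_j(G_s-1)\subseteq A_{j+s}$.
Starting from $1\in A_0$, we conclude that $\Delta_j(G)\subseteq A_j$.

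The linear extension $\pi$ of the map $xy\mapsto y$ kills $\Delta_r(C)\Z[H]$ for $r\geq1$.
So $\pi(A_j)\subseteq\Delta_j(H)$, and $h-1=\pi(g-1)\in J(H)$.
\end{proof}

We will use three standard facts.

\smallskip

(F1) \ Let $F$ be the free group, or the free pro-$p$ group, on a finite set $X$ of letters with positive integral weights, and let $k=\Z$ or $\Z_p$ accordingly.
Let $(F_j)$ be the smallest (closed) $N$-series in which each letter of weight $j$ lies in $F_j$.
Then $g\in F_j$ if and only if the Magnus expansion of $g-1$ involves only weights $\geq j$.
Taking the component of weight $j$ identifies $F_j/F_{j+1}$ with the component of weight $j$ of the free Lie $k$-algebra on $X$.
Moreover, the free Lie algebra is a direct summand of $k\langle X\rangle$ in every multidegree.
This is the weighted Magnus--Witt theorem; see \cite[Ch.\ I]{Laz}, or the proof in \cite[Part I, Ch.\ IV]{Serre}, which applies with weights.

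\smallskip

(F2) \ For a prime $p$ put
\[
\lambda(g)=\sum_{m=1}^{p-1}\frac{(-1)^{m-1}}m(g-1)^m.
\]
In the free pro-$p$ group on $x,y$ there is an element $\delta(x,y)$ whose Magnus expansion satisfies
\[
\lambda(\delta(x,y))\equiv\lambda(x)-\lambda(y)\quad\text{modulo terms of degree}\geq p.
\]
This is Lazard's inversion of the Campbell--Hausdorff formula \cite[Ch.\ II]{Laz}.
Comparing terms of degree $1$, we see that $\delta(y,y)=1$.

\smallskip

(F3) \ If $H$ is a finite $p$-group, then $\Delta_1(H)/\Delta_n(H)$ is a finite $p$-group.
Hence, for an ideal $\Delta_n(H)\subseteq I\subseteq\Delta_1(H)$, the conditions $h-1\in I$ and $h-1\in\Z_pI$ are equivalent.

\section{Torsion-free quotients}

\begin{thm}
\label{torsion-free}
Let $R$ and the ideals $\gra_i$ be arbitrary.
If $G_i/G_{i+1}$ is torsion-free for all $i<n$, then
\[
G\cap(1+J(G))=G_{\hat f}.
\]
In particular, {\rm(\ref{formula})} holds whenever $\gr_i(G)$ is torsion-free for all $i<n$.
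\end{thm}
\begin{proof}
In view of (\ref{easy}), we take $g\in G\cap(1+J(G))$ and show that $g\in G_{\hat f}$.
We may assume that $G_n=1$.
An expression of $g-1$ as an element of $J(G)$ involves finitely many group elements.
Passing to the subgroup they generate, we may assume that $G$ is finitely generated and nilpotent.
The quotients $G_i/G_{i+1}$ are then free abelian of finite rank, and we use induction on the sum of their ranks.

If $G\neq1$, let $i$ be maximal with $G_i=G$.
Choose $t\colon G\to\Z$, trivial on $G_{i+1}$, and $x\in G$ with $t(x)=1$.
Write $g=x^{t(g)}h$ with $h\in H=\Ker(t)$.
By Lemmas \ref{peel}(a) and \ref{binomials}, $\hat f(i)$ divides $t(g)$.
By Lemma \ref{peel}(b) and induction, $h\in H_{\hat f}$.
Thus $g\in G_{\hat f}$.
\end{proof}

Let $\mu_R\colon F\to R\langle\langle X\rangle\rangle^\times$ be the Magnus homomorphism of the free group $F$ on a finite set $X$.
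Let $\grd_R$ be the ideal generated by $X$, and put $\grd_R^{(e,n)}=\sum_{i=1}^ne(i)\grd_R^i$.

\begin{cor}
\label{free}
For every $e$ and $R$,
\[
\mu_R^{-1}(1+\grd_R^{(e,n)})=F\cap(1+\grc_R^{(e,n)})=\prod_{i=1}^n(F^{(i,0)})^{\widehat{e_R}(i)}.
\]
When $R=\Z$ and $|X|\geq2$, this group equals $\prod_{i=1}^n(F^{(i,0)})^{e(i)}$ if and only if $e$ is binomial.
\end{cor}
\begin{proof}
The map $\mu_R$ induces an isomorphism of filtered algebras $R[F]/\grc_R^n\to R\langle\langle X\rangle\rangle/\grd_R^n$, with inverse $x\mapsto x-1$.
Together with Theorem \ref{torsion-free} and Corollary \ref{criterion}, this gives everything except the ``only if'' part.

Suppose that the two groups are equal, and let $i<n$.
Choose $t\colon\gr_i(F)\to\Z$ and $x\in F^{(i,0)}$ with $t(x)=1$.
Then $x^{e(i)}\in1+J(F/F^{(n,0)})$, where $\gra_j=e(j)\Z$.
Applying Lemma \ref{peel}(b) repeatedly in the degrees less than $i$, we get $x^{e(i)}\in1+J(F^{(i,0)}/F^{(n,0)})$.
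Now Lemma \ref{peel}(a) gives $\binom{e(i)}l\in e(il)\Z$ for all $l\geq1$.
\end{proof}

\begin{exam}
For the trivial map and $R=\Z/p^t\Z$, the exponent of $G^{(i,0)}$ in (\ref{formula}) is $p^{t-1+\lceil\log_p(n/i)\rceil}$ for $i<n$.
This is Lazard's formula of (II).
\end{exam}

\section{Groups with torsion}
We first treat $N$-series which begin beyond the critical range.

\begin{prop}
\label{base}
Suppose that $(p,w)$ is not critical for $e$.
Let $H$ be a finite $p$-group with an $N$-series such that $H=H_w$ and $H_e=1$.
If $h\in H$ and $h-1\in\sum_{j\geq1}e(j)\Delta_j(H)$, then $h=1$.
\end{prop}
\begin{proof}
As $p\nmid e(pw+1)$, we have $H_{pw+1}=1$.
Also,
\begin{equation}
\label{local}
e(j)\Z_p=\hat e(j)\Z_p\qquad\text{for }j\geq w.
\end{equation}
Indeed, a term with $r\geq1$ can contribute to $v_p(\hat e(j))$ only if $j=w$ and $r=1$, and it does not exceed $v_p(e(w))$, by (\ref{critical}).

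Let $X$ be the disjoint union of the sets $H_j$, $w\leq j\leq pw$, where the copy of $H_j$ has weight $j$.
Let $A=\bigoplus_{j\leq pw}A_j$ be the quotient of $\Z_p\langle X\rangle$ by the monomials of weight $>pw$, graded by weight.
Let $L=\bigoplus L_j$ be the Lie subalgebra generated by $X$.
For the free pro-$p$ group $F$ on $X$, (F1) embeds $\Gamma=F/F_{pw+1}$ in $A^\times$.
The natural map $\Gamma\to H$ takes $\Gamma_j$ onto $H_j$.
Let $S$ be its kernel, and let $u\in\Gamma$ lift $h$.
We have to show that $u\in S$.

Put $V=A_w$, and let $W\subseteq V$ be the submodule formed by the components of weight $w$ of the elements of $S$.
Then
\[
Q=\sum_{a+b=p-1}V^aWV^b,\qquad K=Q+\sum_{j\geq1}e(j)A_j
\]
are homogeneous ideals of $A$.

\smallskip

\textsl{Step 1: We may assume that $u\in1+K$.}
Expand $\lambda(\delta(x,y))-\lambda(x)+\lambda(y)$ as a power series in $xy^{-1}-1$ and $y-1$.
By (F2), all its monomials have degree $\geq p$ and involve $xy^{-1}-1$.
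Hence, if $g,g'\in\Gamma$ have the same image in $H$, then
\[
\delta(g,g')\in S,\qquad\lambda(g)-\lambda(g')\equiv\lambda(\delta(g,g'))\pmod Q.
\]
Taking $g,g'\in S$, we see that $\lambda(S)+Q$ is an additive group.
Let $E\colon\Z[\Gamma]\to A$ be the additive map with $E(g)=\lambda(g)$ for $g\in\Gamma$.
By the same congruence, $E$ maps the kernel of $\Z[\Gamma]\to\Z[H]$ into $\lambda(S)+Q$.

Next, $E((g_1-1)\cdots(g_m-1))$ is given by a universal non-commutative polynomial over $\Z_p$ in $g_1-1,\ldots,g_m-1$.
This polynomial vanishes when any one variable is set to $0$, so each of its monomials involves every variable.
Therefore $E(e(j)\Delta_j(\Gamma))\subseteq e(j)\sum_{j'\geq j}A_{j'}\subseteq K$.

It follows that $\lambda(u)=E(u-1)\equiv\lambda(r)\pmod K$ for some $r\in S$.
As $g-1$ is a universal power series over $\Z_p$ in $\lambda(g)$, we get $u\equiv r\pmod K$.
We replace $u$ by $ur^{-1}$.

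\smallskip

\textsl{Step 2: $\Gamma\cap(1+K)\subseteq S$.}
Choose a basis $(v_m)$ of $V$ such that $W$ is spanned by multiples $q_mv_m$.
Consider multidegrees with respect to the $v_m$ and the letters of weight $>w$.
In each multidegree, $K$ is a scalar multiple of $A$, and $L$ is a direct summand of $A$.
Hence $L\cap K$ is spanned by the modules $e(j)L_j$ and by the $p$-fold brackets of elements of $V$ with an entry in $W$.

An element of $e(j)L_j$ is the component of weight $j$ of $g^{e(j)}$ for some $g\in\Gamma_j$.
This power lies in $S$, since $H_e=1$, and in $1+K$, by (\ref{local}) and Lemma \ref{binomials}.
A bracket of the second kind equals $c-1$, where $c$ is a $p$-fold group commutator with an entry in $S$, and again $c\in S\cap(1+K)$.

Now let $u\in\Gamma_j\cap(1+K)$, with $w\leq j\leq pw$.
Its component of weight $j$ lies in $L_j\cap K$.
So multiplying $u$ by an element of $S\cap(1+K)$ moves it into $\Gamma_{j+1}\cap(1+K)$.
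Since $\Gamma_{pw+1}=1$, the assertion follows.
\end{proof}

\begin{thm}
\label{main}
Let $e$ be any multiplicatively descending map.
Let $G$ be a group with an $N$-series such that $G_i/G_{i+1}$ has no $p$-torsion for each critical pair $(p,i)$.
Then
\[
G\cap\Bigl(1+\sum_{j=1}^ne(j)\Delta_j(G)\Bigr)=G_{\hat e}.
\]
\end{thm}
\begin{proof}
One inclusion is (\ref{easy}).
Suppose that $g$ lies in the left side but not in $G_{\hat e}$.
As in the proof of Theorem \ref{torsion-free}, we may assume that $G$ is finitely generated and $G_n=1$.
A finitely generated nilpotent group is residually of prime-power order.
So there are a prime $p$ and a homomorphism $\varphi$ from $G$ to a finite $p$-group with $\varphi(G_{\hat e})=1$ and $\varphi(g)\neq1$.

Replace $G$ by its pro-$p$ completion and the $G_i$ by their closures.
Completion is exact on finitely generated nilpotent groups, so the quotients $G_i/G_{i+1}$ get tensored with $\Z_p$.
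Let $w$ be minimal such that $(p,w)$ is not critical.
For $i<w$ these quotients are now free $\Z_p$-modules of finite rank.
Take $R=\Z_p$ and $\gra_j=e(j)\Z_p$.

If $G\neq G_w$, let $i<w$ be maximal with $G_i=G$.
Choose a continuous $t\colon G\to\Z_p$, trivial on $G_{i+1}$, and $x$ with $t(x)=1$.
Write $g=x^{t(g)}h$, and apply Lemma \ref{peel} with $C=x^{\Z_p}$.
By part (a) and Lemma \ref{binomials}, $t(g)\in\hat e(i)\Z_p$, so $\varphi(h)=\varphi(g)$.
By part (b), we may replace $G,g$ by $\Ker(t),h$.
This lowers the rank of $G_i/G_{i+1}$.

After finitely many steps we have $G=G_w$.
By (\ref{local}), $H=\varphi(G)$ then satisfies $H_e=1$.
Proposition \ref{base} and (F3) give $\varphi(g)=1$, a contradiction.
\end{proof}

\begin{exam}
\label{ranges}
For the trivial map, $(p,i)$ is critical exactly when $pi\leq n-2$.
For $e(i)=a^{n-i}$, it is critical exactly when $p\mid a$ and $pi\leq n-2$.
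For the constant map $p^t$ with $n\leq p$ there are no critical pairs, which recovers Moran's theorem.
\end{exam}

\section{Groups arising from Lie tensors}
\label{tensors}
We now reduce the construction of counterexamples to linear algebra.
The first step turns an $N$-series into a lower central series while keeping control of the powers; compare \cite[Lemma 6.1]{Tur}.

\begin{lem}
\label{embedding}
Let $e$ be binomial.
Let $H$ be a finite $p$-group with an $N$-series such that $H=H_w$ and $H_e=1$.
Then $H$ embeds in a finitely generated group $G$ such that:
\begin{enumerate}
\item[(a)] $H_j\subseteq G^{(j,0)}$ for all $j$;
\item[(b)] $H\cap\prod_{j=1}^n(G^{(j,0)})^{e(j)}=1$;
\item[(c)] the torsion subgroup of $\gr_j(G)$ is a $p$-group for all $j$, and is trivial for $j<w$.
\end{enumerate}
\end{lem}
\begin{proof}
For $1\neq h\in H$ let $d(h)$ be the largest $j$ with $h\in H_j$.
Let $F$ be free on letters $x_{h,j}$, $1\leq j<d(h)$, and put $\Phi=H*F$ and $x_{h,d(h)}=h$.
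Let $G=\Phi\rtimes\langle\tau\rangle$, where $\tau$ has infinite order, centralizes $H$, and acts by $x_{h,j}^\tau=x_{h,j}x_{h,j+1}$ for $j<d(h)$.
Then $x_{h,j}\in G^{(j,0)}$, which gives (a).

Let $(\Phi_j)$ be the smallest $N$-series of $\Phi$ with $x_{h,j}\in\Phi_j$ for all $j\leq d(h)$.
The subgroups $\{g\in\Phi_j\mid g^\tau\equiv g\bmod\Phi_{j+1}\}$ form an $N$-series with the same property, so they equal $\Phi_j$.
Hence $G^{(j,0)}\subseteq\Phi_j$ for $j\geq2$, and by minimality these are equalities.

The retraction $\Phi\to H$ which kills $F$ maps $\Phi_j$ into $H_j$.
So it kills $\Phi_e$, and $H\cap\Phi_e=1$.
The Hall--Petrescu formula \cite[App.\ A]{DDMS} states that $x^my^m=(xy)^m\prod_{l=2}^mc_l^{\binom ml}$ with $c_l\in G^{(l,0)}$.
As $e$ is binomial, it gives $(\tau^kg)^{e(1)}\equiv\tau^{ke(1)}\pmod{\Phi_e}$ for $g\in\Phi$.
The product in (b) is therefore $\langle\tau^{e(1)}\rangle\Phi_e$, whose intersection with $\Phi$ is $\Phi_e$.
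This proves (b).

The quotient of $G$ by the normal closure of $H$ is $\bar G=F\rtimes\langle\tau\rangle$.
For $j\geq2$ we have $\bar G^{(j,0)}=F_j$, with the weighted series of (F1).
So all $\gr_j(\bar G)$ are torsion-free.
The kernel of $\gr_j(G)\to\gr_j(\bar G)$ lies in the normal closure of the image of $H$ in the nilpotent group $G/G^{(j+1,0)}$.
This closure is a $p$-group, and by (a) it is trivial for $j<w$.
\end{proof}

Let $V$ be a free $\Z_p$-module of finite rank with submodules
\[
V=V_1=\cdots=V_w\supseteq V_{w+1}\supseteq\cdots\supseteq V_n=0.
\]
Let $L^m\subseteq V^{\otimes m}$ be the component of degree $m$ of the free Lie algebra on $V$.
Brackets are left-normed.
Put
\[
Q=\sum_{j_1+\cdots+j_p\geq n}V_{j_1}\otimes\cdots\otimes V_{j_p}\subseteq V^{\otimes p}.
\]

\begin{prop}
\label{transfer}
Let $e$ be binomial, $p\mid e(n-1)$, and $n\leq(2p-1)w$.
Suppose that a $\Z_p$-linear map $\chi\colon L^p\to\Q_p$ satisfies:
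\begin{enumerate}
\item[(i)] $e(j_1+\cdots+j_p)\,\chi([V_{j_1},\ldots,V_{j_p}])\subseteq\Z_p$ for all $j_1,\ldots,j_p$;
\item[(ii)] $\chi(\omega)\notin\Z_p$ for some $\omega\in L^p\cap Q$.
\end{enumerate}
Then there is a finite $p$-group $H$ with an $N$-series such that $H=H_w$, $H_e=1$, and $H\cap(1+\Delta_n(H))\neq1$.
\end{prop}
\begin{proof}
Choose $M\geq1$ with $p^M\chi(L^p)\subseteq\Z_p$.
The binomial hull of $\gcd(e,p^M)$ divides $e$ and satisfies the hypotheses.
So we may assume that all values of $e$ are powers of $p$.

\smallskip

\textsl{Step 1: The group.}
Let $L=L^1\oplus\cdots\oplus L^p$ be the free nilpotent Lie algebra of class $p$ on $V$.
Give $L\otimes\Q_p$ the Campbell--Hausdorff group law.
This law is $p$-integral in degrees $<p$, and its term of degree $p$ has denominator at most $p$.
The series for conjugation, $\exp(-\ad\eta)\xi$, is $p$-integral in degrees $\leq p$.
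So is the series for the group commutator, since it is the product of $-\xi$ and $\exp(-\ad\eta)\xi$, whose linear parts commute.

Let $L_j$ be spanned by the brackets of elements of $V_{j_1},\ldots,V_{j_m}$ with $m\geq1$ and $\sum j_r\geq j$.
Put $Z=p^{-1}L^p$, and extend $\chi$ to $Z$.
By the preceding remarks, the sets
\[
\Gamma_j=L_j+p^{-1}(L^p\cap L_{pj})
\]
form an $N$-series of the pro-$p$ group $\Gamma=L+Z=\Gamma_w$.
Let
\[
K=\sum_je(j)L_j+\{\zeta\in Z\mid\chi(\zeta)\in\Z_p\}.
\]
This is an open Lie ideal of $L+Z$, homogeneous for the degree.
By (i), $\chi(K\cap Z)\subseteq\Z_p$, so $\omega\notin K$.
Its component $K^1=\sum_{j<n}e(j)V_j$ of degree $1$ lies in $pV$.
Hence $p^{-1}[K^1,\ldots,K^1]\subseteq[V,K^1,\ldots,K^1]\subseteq K$, with $p$ entries in each bracket.
Thus $K$ is a normal subgroup of $\Gamma$, and we set $H=\Gamma/K$.

For $j<n$ we have $e(j)\in p\,e(pj)\Z$, by Corollary \ref{criterion} if $p\mid e(pj)$, and because $p\mid e(j)$ otherwise.
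Also $L_{pn}=0$.
Therefore $e(j)\Gamma_j\subseteq K$ for all $j\leq n$, that is, $H_e=1$.

\smallskip

\textsl{Step 2: Linearization.}
Let $\Lambda=\Z_p[H]/\Z_p\Delta_n(H)$, with augmentation ideal $\gri$.
Since $n\leq(2p-1)w$, we have $\gri^{2p-1}=0$.
For $\xi\in\Gamma$ let $\bar\xi$ be its image in $\Lambda^\times$, and write $\lambda(\xi)$ for $\lambda(\bar\xi)$.
By (F3), it suffices to prove that $\bar\omega=1$.

Modulo $\gri^p$ the map $\lambda$ is the logarithm.
So it is additive on commuting elements, and $\lambda(c\xi)\equiv c\lambda(\xi)$ for $c\in\Z_p$.
For $v,v'\in V$, (F2) gives $\delta(v,v')=v-v'+\zeta$ with $\zeta\in Z$, and hence
\[
\lambda(v)-\lambda(v')\equiv\lambda(v-v')+\lambda(\zeta)\pmod{\gri^p}.
\]
The element $p\zeta\in L^p$ is a product of $p$-fold group commutators, so $p\lambda(\zeta)\equiv0$.
Consequently $v\mapsto\lambda(pv)\equiv p\lambda(v)$ is a $\Z_p$-linear map $V\to\gri/\gri^p$.

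Lifting a basis of $V/pV$ adapted to the images of the $V_j$, we obtain a basis $B$ of $V$ such that each $V_j$ is spanned by $V_j\cap B$ and $V_j\cap pV$.
Let $\ell$ be the homomorphism from the tensor algebra of $V$ to $\Lambda$ with $\ell=\lambda$ on $B$.
Then $\ell\equiv\lambda\pmod{\gri^p}$ on $pV$.
So $\ell(V_j)$ lies in the image of $\Z_p\Delta_j(H)$ modulo $\gri^p$.
It follows that
\begin{equation}
\label{kills}
\ell(Q)\subseteq\gri^{2p-1}=0.
\end{equation}

\textsl{Step 3: $\bar\xi-1=\ell(\xi)$ for $\xi\in L^p$.}
Let $c$ be the group commutator of free generators $x_1,\ldots,x_m$, where $m\geq p$.
In the Magnus algebra over $\Q_p$, $\log c$ is a Lie series in the $\log x_r$ with lowest term $[\log x_1,\ldots,\log x_m]$.
Modulo degree $\geq2p-1$ we may replace $\log c$ by $c-1$, and each $\log x_r$ by $\lambda(x_r)$.
Thus $c-1$ is congruent to $[\lambda(x_1),\ldots,\lambda(x_m)]$ plus a Lie polynomial in the $\lambda(x_r)$ with terms of degrees between $m+1$ and $2p-2$.
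Its coefficients lie in $\Z_p$, by (F1), because the $\lambda(x_r)$ freely generate the Magnus algebra over $\Z_p$.

Substitute elements of $B$ for the $x_r$.
For $m>p$ the commutator becomes trivial, so descending induction on $m$ shows that $\ell$ kills all Lie tensors of degree $>p$.
The case $m=p$ then gives $\bar\xi-1=\ell(\xi)$ for every $p$-fold bracket $\xi$ of elements of $B$.
Both sides are $\Z_p$-linear on $L^p$, since $\gri^{2p}=0$.
This proves the claim.

By (\ref{kills}), $\bar\omega-1=\ell(\omega)=0$.
\end{proof}

\section{Counterexamples}
\label{counterexamples}
Let $P=\Z_p[T_1,T_2]$.
Let $\mathfrak b$ be the Lie algebra over $\Z_p[T_1^{\pm1},T_2^{\pm1}]$ with basis $x,y$ and $[x,y]=y$.
Put
\[
(x_1,x_2,x_3)=(x,\,y,\,x+y),\qquad(d_1,d_2,d_3)=(T_2^{p+1},\,T_1T_2^p,\,T_1^{p+1}),
\]
\[
\tilde U=\sum_{k=1}^3Pd_k^{-1}x_k\subseteq\mathfrak b,\qquad U=\tilde U\Big/\sum_{k=1}^3d_k^p\tilde U.
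\]
In each bidegree, both $\tilde U$ and $\sum d_k^p\tilde U$ are spanned by a monomial times a subset of $\{x_1,x_2,x_3\}$.
Every such subset spans a direct summand of $\Z_px\oplus\Z_py$, so $U$ is torsion-free over $\Z_p$.
As $T_1,T_2$ act nilpotently on $U$, it is a free $\Z_p$-module of finite rank.

For $u_1,\ldots,u_p\in\tilde U$, let $\beta(u_1,\ldots,u_p)$ be the constant term of the coefficient of $y$ in $[u_1,\ldots,u_p]$.
This form descends to $U$.
Indeed, a non-zero value on monomial entries, one of which lies in $d_k^p\tilde U$, would require that $d_k^p$ divide a product $d_{k_1}\cdots d_{k_p}$ in which the $k_r$ are not all equal.
The two monomials have the same degree, so they would coincide.
The exponents $0,1,p+1$ of $T_1$ make this impossible.

Let $P[\eta]$ be a polynomial ring in finitely many further variables, $M$ its submodule of polynomials of degree $\leq1$ in these variables, and $V=M\otimes_PU$.
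Thus $U\subseteq V$.
Given $m\geq1$ and a $P$-linear map $\kappa\colon P[\eta]\to P$ with $\kappa(1)=1$, define $\chi\colon L^p\to\Q_p$ by
\[
\chi([f_1u_1,\ldots,f_pu_p])=p^{-m}\beta\bigl(\kappa(f_1\cdots f_p)u_1,u_2,\ldots,u_p\bigr),
\]
where $f_r\in M$ and $u_r\in U$.
This is well defined: it is obtained by evaluating brackets in the Lie algebra $P[\eta]\otimes_P\mathfrak b$ and applying a linear form, and $\beta$ descends to $U$.

\begin{lem}
\label{Jacobson}
Suppose that the filtration of $V$ is such that $Q$ contains $p^mU^{\otimes p}$ and
\begin{equation}
\label{balance}
p^{m-1}(T_iu\otimes u'-u\otimes T_iu')\otimes U^{\otimes(p-2)}
\end{equation}
for $i=1,2$ and all $u,u'\in U$.
Then condition {\rm(ii)} of Proposition \ref{transfer} holds.
\end{lem}
\begin{proof}
The module $Q$ is stable under permutations of the factors.
So in $p^{m-1}U^{\otimes p}$ we may move $T_1,T_2$ between any two factors, modulo $Q$.
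With $u=d_k^{-1}x_k$ this gives
\[
p^{m-1}x_k^{\otimes p}=p^{m-1}(d_ku)^{\otimes p}\equiv p^{m-1}(d_k^pu)\otimes u^{\otimes(p-1)}=0\pmod Q.
\]
By Jacobson's formula, there is a homogeneous integral Lie polynomial $\Omega(X,Y)\equiv(X+Y)^p-X^p-Y^p\pmod p$ whose part linear in $Y$ is $(\ad X)^{p-1}Y$.
Hence $\omega=p^{m-1}\Omega(x,y)$ lies in $L^p\cap Q$.
In $\mathfrak b$, brackets involving $y$ twice vanish, so $\Omega(x,y)$ evaluates to $y$.
Thus $\chi(\omega)=1/p$.
\end{proof}

\begin{thm}
\label{failure}
Let $p$ be prime, $w\geq1$, and $n\leq(2p-1)w$.
Let $e$ be binomial, and assume one of the following:
\begin{enumerate}
\item[(a)] $n\geq pw+8$, and $p^j\mid e(n-j)$ for $1\leq j\leq4$;
\item[(b)] $n\geq pw+2$, $p^5\mid e(n-1)$, and $p^9\mid e(n-2)$.
\end{enumerate}
Then there is a finitely generated group $G$ with
\[
G\cap(1+\grc_\Z^n)\not\subseteq\prod_{i=1}^n(G^{(i,0)})^{e(i)},
\]
such that the torsion subgroup of $\gr_i(G)$ is a $p$-group for all $i$ and is trivial for $i<w$.
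The inclusion also fails in a finite $p$-quotient of $G$.
\end{thm}
\begin{proof}
It suffices to find data satisfying (i) and (ii) of Proposition \ref{transfer}.
Indeed, Lemma \ref{embedding} then provides $G$, and $\Delta_n(H)\subseteq\grc_\Z^n$.
The offending element has $p$-power order, so it survives in a finite $p$-quotient of the finitely generated nilpotent group $G/\prod_i(G^{(i,0)})^{e(i)}$.

Put $s=n-pw$.
In each case we list generators of $M$ and give each a \textsl{shift} between $0$ and $s$.
We let $V_{w+j}$ be the sum of the modules $fU$, where $f$ is a listed generator of shift $\geq j$.
As $w+s<n$, we have $V_n=0$.
Condition (i) follows if every product $f$ of $p$ listed generators, with total shift $\sigma$, satisfies
\begin{equation}
\label{check}
e(n-s+\sigma)\,\kappa(f)\in p^mP.
\end{equation}
The generator $p^m$ will have shift $s$, so for (ii) we need only check (\ref{balance}).
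In doing so we omit the last $p-2$ tensor factors.

\smallskip

(a) \ Take $m=4$ and variables $\eta_1,\eta_2$.
Put $\zeta_i=\eta_i-pT_i$ and $\theta_i=p^2-p\zeta_i$.
The generators and their shifts are
\[
\begin{array}{c|ccccc}
\text{generator}&1&\eta_i&\theta_i&p^2\zeta_i&p^4\\ \hline
\text{shift}&0&i+1&s-i-1&s&s
\end{array}
\]
for $i=1,2$.
Let $\kappa$ vanish on the monomials of degree $\geq3$, and put
\[
\kappa(\eta_i)=pT_i,\qquad\kappa(\eta_i\eta_j)=p^2(1+T_i)T_j\quad\text{for }i\leq j.
\]
For the ideal $\grn=(p,\eta_1,\eta_2)$ we then have
\[
\kappa(\grn^k)\subseteq p^kP,\qquad\kappa(\zeta_i)=0,\qquad\kappa(\theta_i\eta_j)=0\quad\text{for }i\leq j.
\]
The five kinds of generators lie in $\grn^0,\grn^1,\grn^2,\grn^3,\grn^4$, respectively.
Condition (\ref{check}) is clear if $f\in\grn^4$ or $\kappa(f)=0$.
The remaining products are as follows:
\begin{itemize}
\item $f=\theta_2\eta_1$, where $\sigma=s-1$ and $\kappa(f)\in p^3P$;
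\item $f=\theta_i$ or $\eta_i\eta_j$, where $\sigma\leq s-2$ (as $s\geq8$) and $\kappa(f)\in p^2P$;
\item $f=\eta_i$ or $1$, where $\sigma\leq s-4$.
\end{itemize}
In all three cases (\ref{check}) follows from the assumption on $e$.

The tensors $\eta_iu\otimes\theta_iu'$ and $\theta_iu\otimes\eta_iu'$ lie in $Q$, as does every tensor with a factor in $p^2\zeta_iU$.
Writing $\eta_i=pT_i+\zeta_i$, we obtain modulo $Q$ that
\begin{align*}
0&\equiv\eta_iu\otimes\theta_iu'\equiv p^3\,T_iu\otimes u'-p\,\zeta_iu\otimes\zeta_iu',\\
0&\equiv\theta_iu\otimes\eta_iu'\equiv p^3\,u\otimes T_iu'-p\,\zeta_iu\otimes\zeta_iu'.
\end{align*}
Subtracting gives (\ref{balance}).

\smallskip

(b) \ Take $m=9$ and variables $\eta_{ij}$, with $i=1,2$ and $0\leq j\leq3$.
For $r=(r_0,r_1)\in\Z_p^2$ put
\[
\phi_{i0}(r)=r_0,\quad\phi_{i1}(r)=r_1,\quad\phi_{i2}(r)=r_0+r_1,\quad\phi_{i3}(r)=r_{i-1},
\]
\[
\psi_i(r)=r_0+r_1T_i,\qquad b_i(r)=p^4\psi_i(r)+\sum_{j=0}^3p^j\phi_{ij}(r)\eta_{ij}.
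\]
The generators and their shifts are
\[
\begin{array}{c|ccccc}
\text{generator}&1&\eta_{ij}&b_i(r)&p^{2j+1}\eta_{ij}&p^9\\ \hline
\text{shift}&0&0&s-1&s&s
\end{array}
\]
The four forms $\phi_{ij}(r)\phi_{i'j}(r')$ span all symmetric bilinear forms on $\Z_p^2$ if $i=i'$, and all bilinear forms if $i\neq i'$.
So for $i\leq i'$ we may choose $c_{ii'j}\in P$ with
\begin{equation}
\label{cancel}
\psi_i(r)\psi_{i'}(r')+\sum_{j=0}^3c_{ii'j}\phi_{ij}(r)\phi_{i'j}(r')=0\qquad\text{for all }r,r'.
\end{equation}
Put $\kappa(\eta_{ij}\eta_{i'j})=p^{8-2j}c_{ii'j}$, and let $\kappa$ vanish on all other non-constant monomials.

We have $\kappa(\eta_{ij}P[\eta])\subseteq p^{8-2j}P$.
Hence $\kappa(b_i(r)P[\eta])\subseteq p^4P$, and $\kappa$ maps the ideal $\mathfrak q$ generated by $p^9$ and the $p^{2j+1}\eta_{ij}$ into $p^9P$.
Modulo $\mathfrak q$ the cross terms in a product of two $b$'s vanish:
\[
b_i(r)b_{i'}(r')\equiv p^8\psi_i(r)\psi_{i'}(r')+\sum_{j=0}^3p^{2j}\phi_{ij}(r)\phi_{i'j}(r')\eta_{ij}\eta_{i'j}.
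\]
By (\ref{cancel}), $\kappa$ kills the right side.
It maps the product of the right side with any non-constant monomial into $p^{10}P$.
Thus $\kappa(f)\in p^9P$ if $f$ has a factor of shift $s$ or two factors of shift $s-1$.
Otherwise either $\sigma=s-1$ and $\kappa(f)\in p^4P$, or $\sigma=0\leq s-2$.
This proves (\ref{check}).

Finally, take $r=(0,1)$ and $r'=(1,0)$.
As $2(s-1)\geq s$, the tensor
\[
b_i(r)u\otimes b_i(r')u'-b_i(r')u\otimes b_i(r)u'
\]
lies in $Q$.
Each of its cross terms has a factor in some $p^{2j+1}\eta_{ij}U$, and so lies in $Q$.
The terms in $\eta_{ij}u\otimes\eta_{ij}u'$ cancel.
What remains is $p^8(T_iu\otimes u'-u\otimes T_iu')$, which gives (\ref{balance}).
\end{proof}

Since $\grc_\Z^n\subseteq\grc_\Z^{(e,n)}$, these groups violate (\ref{CE}).
We deduce first that the torsion hypothesis of Theorem \ref{main} is sharp.

\begin{cor}
\label{sharp}
Let $(p,w)\neq(2,1)$ and $n=pw+2$.
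Let $e$ be binomial with $p^5\mid e(n-1)$ and $p^9\mid e(n-2)$, for instance the trivial map.
Then {\rm(\ref{CE})} fails over $\Z$ for a group whose lower central series satisfies the hypothesis of Theorem \ref{main} at every critical pair except $(p,w)$.
\end{cor}
\begin{proof}
We have $(p-1)w\geq2$, so $n\leq(2p-1)w$.
The critical pairs $(p,i)$ are those with $i\leq w$.
Now apply Theorem \ref{failure}(b).
\end{proof}

For the pair $(2,1)$ and the trivial map, Rips' group plays the same role.

\begin{cor}
\label{central}
Let $a\geq2$, and let $p$ be its least prime factor.
The equality
\[
G\cap\bigl(1+(a\Z[G]+\grc_\Z)^n\bigr)=\prod_{i=1}^n(G^{(i,0)})^{a^{n-i}}
\]
holds for all groups when $n\leq p+1$.
It fails for some finite $p$-group in each of the following cases:
\begin{enumerate}
\item[(a)] $p^5\mid a$ and $p+2\leq n\leq2p-1$;
\item[(b)] $p+8\leq n\leq2p-1$;
\item[(c)] $n\geq\max(2p+8,29)$.
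\end{enumerate}
In the range {\rm(c)}, equality {\rm(\ref{CE})} also fails over $\Z$, in some finite $p$-group, for the $q$-Zassenhaus map $e(i)=q^{\lceil\log_p(n/i)\rceil}$ with $q=p^t$ and $t\geq4$.
\end{cor}
\begin{proof}
Both maps are binomial, by Corollary \ref{criterion}.
For $e(i)=a^{n-i}$ we have $\grc_\Z\cap(a\Z[G]+\grc_\Z)^n=\grc_\Z^{(e,n)}$.
The first assertion follows from Theorem \ref{main} and Example \ref{ranges}.
Cases (a) and (b) are Theorem \ref{failure} with $w=1$.

The intervals $[pw+8,(2p-1)w]$ for $w$ and $w+1$ leave no integer between them once $(p-1)w\geq p+7$.
The least such $w$ is $9,5,3,3$ for $p=2,3,5,7$, respectively, and is $2$ for $p\geq11$.
So these intervals cover the range (c), and Theorem \ref{failure}(a) applies to both maps.
\end{proof}

\end{document}
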